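\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{The precision law of bosonic quantum batteries with a finite non-Gaussian budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely a thermal bosonic battery can be charged with Gaussian unitaries and $m$ photon additions or subtractions, allowing superpositions of such sequences. For any number of modes and any temperature, we prove that the \emph{signal-to-noise ratio} (SNR) at charge $\epsilon$ is at most of order $\epsilon^{2/3}(m+1)^{1/3}$ once $\epsilon>m+1$. We then find the exact asymptotic optimum when $m$ is large compared with the number of modes. It depends only on $m/(\nu n)$, where $n$ is the final mean photon number and $\nu$ is the thermal parameter. For $1\ll m\ll\epsilon$ the best SNR is $(2\sqrt3/\pi)(m\epsilon^2/2\nu)^{1/3}$. At $m=\nu n$ the limiting variance jumps from $9/16$ to at most $1/4$. An explicit heralded protocol attains these values. The results extend the known Gaussian precision bound to every level of the non-Gaussian hierarchy.
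\end{abstract}

\maketitle

\section{I. Introduction}

Thermodynamics began with average quantities, but at small scales the fluctuations of energy matter as much as its mean \cite{binder}. Quantum batteries \cite{campaioli} are a case in point, since a fragile load needs nearly the same energy in every run. Friis and Huber found the smallest fluctuations allowed by Gaussian charging and by unrestricted unitary charging of an oscillator \cite{friis}. Rinaldi \emph{et al.} showed that Fock-state chargers improve the precision of qubit batteries \cite{rinaldi}.

Polo-Rodr\'iguez and Centrone \cite{polo} studied the SNR of the excitations stored in a bosonic battery. They computed its single-mode Gaussian optimum at finite temperature and showed numerically that a few photon additions can exceed it. This leaves a quantitative question: \emph{how much precision can $m$ such operations buy?}

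In this work we answer that question with two results. The first is a \emph{universal bound} (Theorem~\ref{thm:A}), valid for all $m$, all temperatures and any number of modes. The second is a \emph{precision law} (Theorem~\ref{thm:B}), which gives the exact asymptotic optimum for large $m$, including its dependence on temperature.

Section~II defines the model. Section~III states the results and compares them with earlier bounds. Sections~IV and V treat implementation and detection, and Sec.~VI lists the limitations. All proofs are in the appendices.

\section{II. Bosonic batteries}

The battery has $M$ modes with total photon number $N=\sum_j a_j^\dagger a_j$. It starts in the thermal state $\rho_0\propto[\bar n/(\bar n+1)]^{N}$, with $\bar n$ photons per mode. We write $\nu=2\bar n+1$ and $N_0=M\bar n$.

A \emph{protocol with budget $m$} prepares a state
\begin{equation}\label{class}
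\rho\ \propto\ G\,P\,\rho_0\,P^\dagger G^\dagger ,
\end{equation}
or a mixture of such states. Here $G$ is any Gaussian unitary and $P$ is any polynomial of degree at most $m$ in the $a_j$ and $a_j^\dagger$. Gaussian unitaries map ladder operators to affine combinations of ladder operators. Hence Eq.~\eqref{class} covers every sequence of displacements, squeezers and interferometers interleaved with $m$ heralded additions or subtractions. In particular it covers the photon-added and kitten states of Ref.~\cite{polo}.

We also use a larger set $\mathcal S_m$. Its elements are the mixtures of marginals of vectors $P\ket\Omega$, where $\ket\Omega$ is a pure Gaussian state on any finite number of modes and $\deg P\le m$. This set contains the mixtures of pure states of stellar rank at most $m$ \cite{lachman,chabaud,mehraban}. Purifying $\rho_0$ shows that it contains the states \eqref{class}. By dilation, it is closed under Gaussian channels.

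For a state with mean $n=\langle N\rangle$ and standard deviation $\Delta N$, the charge and the SNR are
\begin{equation}
\epsilon=n-N_0,\qquad \Gamma=\epsilon/\Delta N .
\end{equation}
We fix the charge instead of only bounding it from above, because otherwise $\ket1$ would give $\Gamma=\infty$ at zero temperature for every $\epsilon\ge1$. Let $V$ be the infimum of $(\Delta N)^2$ over protocols with budget $m$ and mean $n$. The best SNR is then $\Gamma_m(\nu,\epsilon)=\epsilon/\sqrt V$.

\section{III. Results}

\subsection{A. Universal bound}

\begin{theorem}\label{thm:A}
Every state in $\mathcal S_m$ with mean photon number $n>m+1$ satisfies
\begin{equation}\label{universal}
\Delta N\ \ge\ \frac{1}{3\arcsin\big[\big(\tfrac{m+1}{n}\big)^{1/3}\big]} .
\end{equation}
Consequently, for all $M$, all $\nu$ and all $\epsilon>m+1$,
\begin{equation}
\Gamma_m(\nu,\epsilon)\ \le\ 3\epsilon\arcsin\big[\big(\tfrac{m+1}{\epsilon}\big)^{1/3}\big]\ \le\ \tfrac{3\pi}{2}\,\epsilon^{2/3}(m+1)^{1/3}.
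\end{equation}
\end{theorem}

The proof is in Appendix~B. The Gaussian optimum grows as $\epsilon^{2/3}$, as recalled below. Theorem~\ref{thm:A} shows that no fixed number of photon additions can change this exponent, however many modes are entangled.

\subsection{B. Precision law}

Define the increasing bijection $g:[0,2\pi/3]\to[0,1]$ by
\begin{equation}
g(\beta)=\frac{4}{3\sqrt3}\,\sin\beta\,(1-\cos\beta).
\end{equation}

\begin{theorem}\label{thm:B}
Fix $\nu\ge1$. Consider any sequence of parameters with $m,n\to\infty$ and $M=o(\min\{m,n\})$, and put $\xi=m/(\nu n)$.
\begin{enumerate}
\item[(i)] If $\limsup\xi<1$, then
\begin{equation}\label{law}
V=(1+o(1))\,\frac{\pi^2}{4\beta^2},\qquad\text{where } g(\beta)=\frac{m}{\nu n}.
\end{equation}
\item[(ii)] If $\liminf\xi>1$, then $V=\{n\}(1-\{n\})+o(1)$, where $\{n\}$ is the fractional part of $n$. This is the least variance of any integer-valued variable with mean $n$.
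\end{enumerate}
In both cases the optimum is attained asymptotically by $P=Q(a_1^\dagger)R(N)$, with polynomials $Q$ and $R$, followed by a Gaussian unitary on the first mode.
\end{theorem}

The lower bound is proved in Appendix~C and the upper bound in Appendices~D and E. No relation between the growth rates of $m$ and $n$ is needed beyond the stated one, so $\xi$ may tend to zero at any speed.

Temperature enters only through the replacement $m\to m/\nu$. As $\xi$ increases to $1$, the limiting variance in Eq.~\eqref{law} decreases to $9/16$, whereas for $\xi>1$ it is at most $1/4$. The optimal precision is therefore discontinuous at the threshold $m=\nu n$.

For comparison, the single-mode Gaussian optimum of Ref.~\cite{polo} has variance $\frac38\nu^2(4\epsilon/\nu)^{2/3}(1+o(1))$ as $\epsilon\to\infty$. We denote its SNR by $\Gamma_G$.

\begin{corollary}\label{cor}
Fix $\nu$, $M$ and $\xi_0<1$. For large $\epsilon$, $\Gamma_m(\nu,\epsilon)$ lies between two positive constants times $\epsilon^{2/3}(m+1)^{1/3}$, uniformly in $0\le m\le\xi_0\nu\epsilon$. If $m\to\infty$ and $m/\epsilon\to0$, then
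\begin{equation}\label{snr}
\Gamma_m\sim\frac{2\sqrt3}{\pi}\Big(\frac{m\,\epsilon^2}{2\nu}\Big)^{1/3},
\qquad
\frac{\Gamma_m}{\Gamma_G}\sim\frac{3}{\sqrt2\,\pi}\,(2\nu m)^{1/3}.
\end{equation}
\end{corollary}

\begin{proof}
For $m$ above a constant, use Eq.~\eqref{law} and $g(\beta)\sim2\beta^3/(3\sqrt3)$ as $\beta\to0$. For bounded $m$, use Theorem~\ref{thm:A} and $\Gamma_m\ge\Gamma_0$, where Gaussian charging of one mode gives $\Gamma_0$ at least of order $\epsilon^{2/3}$.
\end{proof}

The advantage over Gaussian charging is thus unbounded, and in this regime it \emph{increases} with temperature. This contrasts with the families of Ref.~\cite{polo}, whose advantage at small fixed $m$ is lost above a threshold temperature.

Two further works are close to ours. R\'acz, Ruppert and Filip \cite{racz} found the exact minimum variance for mixtures of Gaussian states, which is the case $m=0$, $\nu=1$. There their constant is better than that of Eq.~\eqref{universal}. Provazn\'ik \emph{et al.} \cite{provaznik} computed numerically the minimum of $\langle(N-n)^2\rangle$ over single-mode states of stellar rank $m$, for integers $m<n\le10$. Our lower bounds are proved for that same quantity. Hence Eq.~\eqref{universal} bounds their thresholds at every rank with $n>m+1$, and Eq.~\eqref{law} with $\nu=M=1$ gives their asymptotic form. We know of no earlier result giving either the dependence on $m$ or the optimum at finite temperature.

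\subsection{C. Optimal non-Gaussian states}

The following picture explains Eq.~\eqref{law}; it is not used as a proof. A pure state of stellar rank $r$ occupies an ellipse of area $\pi r$ in the plane of complex amplitudes. A state with small $\Delta N$ lies along the circle of radius $\sqrt n$, so its phase is confined to an arc inside that ellipse. The smallest ellipse containing an arc of half-angle $\beta\le2\pi/3$ is the Steiner ellipse of the arc's endpoints and midpoint. Its area is $\pi n\,g(\beta)$. A phase wave function confined to the arc has number variance at least $\pi^2/(4\beta^2)$, with equality for a cosine profile.

The optimal states are therefore crescents, similar in shape to the Kerr states of Ref.~\cite{kitagawa}. The cosine profile is familiar, with number and phase exchanged, from phase-optimized states \cite{summy}.

At finite temperature the protocol has three steps:
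\begin{enumerate}
\item The filter $R(N)$, of degree about $\bar n r$, suppresses the thermal excitations. It uses about $2\bar n r$ ladder operators.
\item The polynomial $Q(a_1^\dagger)$, of degree $r$, builds the crescent in a squeezed frame.
\item One squeezer and one displacement place the crescent on the circle.
\end{enumerate}
The total budget is $(1+2\bar n)r=\nu r$. The lower bound shows that no other use of the budget does better.

\section{IV. Implementability}

Both polynomials factor into known heralded operations. Each linear factor of $Q$ is a displaced photon addition \cite{dakna}. Polynomials in the number operator can be built from superposed sequences of additions and subtractions \cite{fiurasek}. For one mode, each factor of $R$ has the form
\begin{equation}
N-k=(1+k)\,a^\dagger a-k\,a a^\dagger ,
\end{equation}
and superpositions of these two orderings have been demonstrated \cite{zavatta}.

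As in Ref.~\cite{polo}, the ladder operations are ideal and the SNR is conditional on successful heralding. We do not optimize the heralding probability, which may be very small for large $m$. The lower bounds hold whatever its value.

\section{V. Detectable precision}

Loss, mode mismatch and thermal background are Gaussian channels, so they map $\mathcal S_m$ into itself. Theorem~\ref{thm:A} therefore applies directly to the detected counts. If these have mean $n_{\rm det}$ and standard deviation $\Delta_{\rm det}$, the budget of the source must obey
\begin{equation}\label{witness}
m+1\ \ge\ n_{\rm det}\,\sin^3\!\Big(\min\Big\{\frac{1}{3\Delta_{\rm det}},\frac\pi2\Big\}\Big).
\end{equation}
This witness needs no knowledge of the efficiency, the temperature or the number of modes. It remains valid under independent readout noise of zero mean, which can only increase $\Delta_{\rm det}$.

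Observing the optimum is nevertheless demanding. At efficiency $\eta$ the detected variance is $\eta^2(\Delta N)^2+\eta(1-\eta)n$, so the law \eqref{law} is visible only if $(1-\eta)n\lesssim V$.

\section{VI. Discussion and outlook}

We have found the exchange rate between non-Gaussian operations and charging precision. Within the range of Theorem~\ref{thm:B}(i), reaching a standard deviation $\Delta N>3/4$ at mean $n$ costs asymptotically $\nu n\,g(\pi/2\Delta N)$ ladder operations. For large $\Delta N$ this is $\frac{\pi^3}{12\sqrt3}\,\nu n/(\Delta N)^3$.

Several questions remain open. For bounded $m\ge1$, or when $M$ is comparable to $m$ or larger, we do not obtain the optimal constant. We do not resolve the window $m/(\nu n)\to1$. At finite temperature our protocol uses superposed operator sequences, and we do not know whether plain sequences reach the same optimum. Finally, it would be useful to optimize the precision at a prescribed heralding probability.

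\appendix

\section{Appendix A: Reduction to phase orbits}

We use the Bargmann representation, with variables $z\in\mathbb C^M$ for the counted modes and $w$ for all other modes. A vector is an entire function $\psi(z,w)$ with $\|\psi\|^2=\int|\psi|^2d\mu$, where $\mu$ is the probability measure proportional to $e^{-|z|^2-|w|^2}$. Then $a_j^\dagger=z_j$, $a_j=\partial_{z_j}$ and $N=z\cdot\partial_z$. Dot products are bilinear. A vector $P\ket\Omega$ is a polynomial of degree at most $m$ times the exponential of a quadratic polynomial.

For normalized $\psi$ and real $n$, put
\begin{equation}
F(\varphi)=e^{-in\varphi}\,\psi(e^{i\varphi}z,w),\qquad\varphi\in\mathbb R .
\end{equation}
Then $F'(\varphi)=ie^{-in\varphi}[(N-n)\psi](e^{i\varphi}z,w)$. The measure $\mu$ is invariant under $z\to e^{i\varphi}z$, so for every $\varphi$
\begin{equation}\label{orbit}
\int|F(\varphi)|^2d\mu=1,\qquad\int|F'(\varphi)|^2d\mu=\langle(N-n)^2\rangle_\psi .
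\end{equation}

The quantity $\langle(N-n)^2\rangle$ is linear in the state. A mixture with mean $n$ and variance $\Delta^2$ therefore has a component with $\langle(N-n)^2\rangle\le\Delta^2$. It suffices to bound $\langle(N-n)^2\rangle_\psi$ from below for single vectors $\psi$, with no assumption on their mean.

\section{Appendix B: Proof of the universal bound}

\begin{lemma}\label{zeros}
Let $f=p\,e^{\Theta}$, where $p$ and $\Theta$ are polynomials in one variable of degrees at most $m$ and $2$. Suppose that $f$ has no zero on the arc $I=\{e^{i\varphi}:|\varphi|\le\beta\}$, with $0<\beta<\pi$. For $n>0$, the function $F(\varphi)=e^{-in\varphi}f(e^{i\varphi})$ satisfies
\begin{equation}
n\sin^3(\beta/2)\le m+\frac1\pi\int_{-\beta}^{\beta}|F'/F|\,d\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ map the complement of $I$ in the Riemann sphere conformally onto the unit disc, with $B(\infty)=0$. We first show that $|B(0)|=\sin(\beta/2)$. The map $y=i(1-\lambda)/(1+\lambda)$ sends $I$ to $[-T,T]$, where $T=\tan(\beta/2)$, and sends $0,\infty$ to $i,-i$. Substituting $y=T(s+1/s)/2$ with $|s|<1$ sends these two points to $\mp it$, where $T(1/t-t)/2=1$. Their pseudo-hyperbolic distance is $2t/(1+t^2)=\sin(\beta/2)$, and this equals $|B(0)|$.

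If $\zeta_j$ are the zeros of $p$, then
\[
H(\lambda):=\frac{f'(\lambda)}{f(\lambda)}-\frac n\lambda=\sum_j\frac1{\lambda-\zeta_j}+\Theta'(\lambda)-\frac n\lambda .
\]
Since $\Theta'$ has degree at most one, $B^3H=O(\lambda^{-2})$ at infinity. Integrate $B^3H$ around $I$ and shrink the contour onto the two sides of the arc, where $|B|=1$ and $|H|=|F'/F|$. The residue theorem gives
\[
\Big|nB(0)^3-\sum_jB(\zeta_j)^3\Big|\le\frac{2}{2\pi}\int_{-\beta}^\beta|F'/F|\,d\varphi .
\]
There are at most $m$ zeros, and $|B(\zeta_j)|\le1$.
\end{proof}

\emph{Proof of Theorem~\ref{thm:A}.} Choose $\beta\in(0,\pi)$ with $n\sin^3(\beta/2)=m+1$. Equation~\eqref{universal} says that $\Delta N\ge2/(3\beta)$. Suppose instead that some $\psi=P\ket\Omega$ has $\langle(N-n)^2\rangle_\psi\le4/(9\beta^2)$. By Eq.~\eqref{orbit} there is a point $(z,w)$ at which
\[
F(0)\ne0,\qquad\int_{-\beta}^\beta|F'|^2d\varphi\le\frac{8}{9\beta}\,|F(0)|^2 .
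\]
Let $t_+$ and $t_-$ be the integrals of $|F'|/|F(0)|$ over $[0,\beta]$ and $[-\beta,0]$. The Cauchy--Schwarz inequality gives $t_+^2+t_-^2\le8/9$.

We have $|F(\varphi)|\ge|F(0)|-\big|\int_0^\varphi|F'|\big|$. Hence $F$ has no zero on $[-\beta,\beta]$, and
\[
\int_{-\beta}^\beta|F'/F|\,d\varphi\le-\ln[(1-t_+)(1-t_-)]\le\ln18 .
\]
The last step uses $2(1-t_+)(1-t_-)=(1-t_+-t_-)^2+1-t_+^2-t_-^2\ge1/9$.

Lemma~\ref{zeros} applies to $f(\lambda)=\psi(\lambda z,w)$ and yields $m+1\le m+(\ln18)/\pi$. This is false, because $\ln18<\pi$. The bounds on $\Gamma_m$ follow from $n\ge\epsilon$ and $\arcsin y\le\pi y/2$. \hfill$\square$

\section{Appendix C: Lower bound in the precision law}

In case (ii) the lower bound follows from $\langle(N-\lfloor n\rfloor)(N-\lfloor n\rfloor-1)\rangle\ge0$. We now treat case (i), in which $n\beta^3\asymp m$.

\subsection{1. Thermal moment bound}

Purify $\rho_0$ by two-mode squeezed vacua with ancillas $\tilde a_j$, and let $\ket\Omega$ be the result of applying $G$ to this purification. Write
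\[
b=GaG^\dagger=Ua+Wa^\dagger+b_0,\qquad UU^\dagger-WW^\dagger=1,\qquad UW^T=WU^T .
\]
Put $C_\nu=\sqrt{\bar n+1}$ and $S_\nu=\sqrt{\bar n}$. Then $\ket\Omega$ is the vacuum of the modes
\[
c_j=C_\nu b_j-S_\nu\tilde a_j^\dagger,\qquad d_j=C_\nu\tilde a_j-S_\nu b_j^\dagger .
\]
The state \eqref{class} is a marginal of $\psi\propto P(b,b^\dagger)\ket\Omega$. This vector lies in the subspace $K\le m$, where $K=\sum_j(c_j^\dagger c_j+d_j^\dagger d_j)$.

Consider the mutually commuting operators
\begin{equation}
L_j=b_j-\frac{2C_\nu S_\nu}{\nu}\,\tilde a_j^\dagger=\frac{C_\nu c_j-S_\nu d_j^\dagger}{\nu}.
\end{equation}
With $T_j=S_\nu c_j+C_\nu d_j^\dagger$ one has $\nu^2L_j^\dagger L_j+T_j^\dagger T_j=\nu(c_j^\dagger c_j+d_j^\dagger d_j+1)$. Hence $\sum_jL_j^\dagger L_j\le(K+M)/\nu$. Each $L_j$ raises $K$ by at most one, so for normalized $\psi$
\begin{equation}\label{moments}
\sum_{j_1,\dots,j_k}\|L_{j_1}\cdots L_{j_k}\psi\|^2\le\Big(\frac{m+k+M}{\nu}\Big)^k .
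\end{equation}

In the Bargmann representation $U^{-1}L=\partial_z-Az-y(w)$, where $A=-U^{-1}W$ is symmetric and $y$ is affine in $w$. Since $U^{-1}(U^{-1})^\dagger=1-AA^\dagger$, the vector $e=(U^{-1})^Tz$ has squared norm $\sigma^2=|z|^2-|Az|^2$, which is positive for $z\neq0$. Put $\alpha_2=z\cdot Az$ and $\alpha_1=z\cdot y(w)$. From $|\alpha_2|\le|z||Az|$ we get
\begin{equation}\label{sigma}
|z|^2\sigma^2\le|z|^4-|\alpha_2|^2 .
\end{equation}

Define $\psi_0=\psi$ and
\[
\psi_k(z,w)=\sum_{j_1,\dots,j_k}e_{j_1}\cdots e_{j_k}\,(L_{j_1}\cdots L_{j_k}\psi)(z,w).
\]
With $\Theta=\frac12z\cdot Az+z\cdot y(w)$ we have $U^{-1}L=e^{\Theta}\partial_ze^{-\Theta}$. Therefore $\psi_k=e^\Theta\sum z_{j_1}\cdots z_{j_k}\partial_{j_1}\cdots\partial_{j_k}(e^{-\Theta}\psi)$, and applying $z\cdot\partial_z$ gives
\begin{equation}\label{recpsi}
\psi_{k+1}=(z\cdot\partial_z-\alpha_2-\alpha_1-k)\,\psi_k .
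\end{equation}

We now rescale the phase by $\beta$. For $z\ne0$, set
\[
\Lambda=\sigma\sqrt{m/\nu},\qquad
F_k(x)=\Lambda^{-k}e^{-in\beta x}\psi_k(e^{i\beta x}z,w),\qquad
q(\lambda)=\alpha_2\lambda^2+\alpha_1\lambda-n .
\]
Equation~\eqref{recpsi} becomes
\begin{equation}\label{rec}
F_{k+1}=-\frac{i}{\beta\Lambda}F_k'-\frac{q(e^{i\beta x})+k}{\Lambda}\,F_k .
\end{equation}
The Cauchy--Schwarz inequality, Eq.~\eqref{moments} and phase invariance give, for every $x$,
\begin{equation}\label{Fk}
\int|F_k(x)|^2d\mu\le\Big(1+\frac{k+M}{m}\Big)^k=:\omega_k .
\end{equation}
For each fixed $k$, $\omega_k\to1$.

\subsection{2. Choice of an orbit}

Suppose that the lower bound fails. Along a subsequence there are then vectors $\psi$ with $\beta^2\langle(N-n)^2\rangle_\psi\le v_0<\pi^2/4$. We may assume that $\beta\to\beta_\infty\in[0,2\pi/3)$.

Anti-normal ordering gives
\[
D^2:=\int(|z|^2-n)^2|\psi|^2d\mu=\langle(N+M-n)^2\rangle+\langle N+M\rangle=O(\beta^{-2}+M^2+n).
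\]
Because $n\beta^3\asymp m\to\infty$ and $M=o(m)$, it follows that $D=o(n\beta)$.

Fix $\eta>0$ with $v_0+4\eta<\pi^2/4$. Fix $\ell$ and a real $\chi\in C_c^\infty(-\ell,\ell)$ with $\|\chi\|=1$ and $\|\chi'\|^2\le\eta$. Unlabelled norms in this appendix are now in $L^2(-\ell,\ell)$. Consider the function of $(z,w)$
\[
J=\|(\chi F_0)'\|^2+\eta\sum_{k\ge0}\frac{\|F_k\|^2}{2\ell(k+1)^2\omega_k}+\eta\,\frac{(|z|^2-n)^2}{D^2}\,\|\chi F_0\|^2 .
\]
By Eqs.~\eqref{orbit} and \eqref{Fk}, $\int J\,d\mu\le v_0+4\eta$ and $\int\|\chi F_0\|^2d\mu=1$. The cross term in $\|(\chi F_0)'\|^2$ averages to zero because $\int|F_0(x)|^2d\mu$ does not depend on $x$.

Hence there is a point $(z,w)$, with $z\neq0$, at which $\|\chi F_0\|>0$ and $J\le(v_0+4\eta)\|\chi F_0\|^2$. Fix this point and multiply all $F_k$ by a common constant so that $\|\chi F_0\|=1$. Then, with $C$ independent of $k$ and $m$,
\begin{equation}\label{selected}
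\|(\chi F_0)'\|^2\le v_0+4\eta,\qquad\|F_k\|^2\le C(k+1)^2\omega_k,\qquad|z|^2=n+o(n\beta).
\end{equation}

Pass to a diagonal subsequence along which each $F_k$ converges weakly in $L^2$ to some $F_k^\infty$. We may also assume that $\chi F_0$ converges to $u=\chi F_0^\infty$, uniformly and weakly in $H_0^1$. The limits satisfy
\[
\|u\|=1,\qquad\|u'\|^2<\pi^2/4,\qquad\|F_k^\infty\|^2\le C(k+1)^2 .
\]

\subsection{3. Support of the limit}

This step is an elementary version of the support argument for semiclassical measures \cite{zworski}.

Take a compact interval $I$ of positive length on which $u$ does not vanish. For large $m$, $|F_0|$ is bounded below on $I$ and $F_0'$ is bounded in $L^2(I)$. Equation~\eqref{rec} with $k=0$ then gives $\|q(e^{i\beta x})\|_{L^2(I)}=O(\Lambda+1/\beta)$.

Write $q=q_0+q_1Y+q_2Y^2$ with $Y=(\lambda-1)/\beta$. On $\lambda=e^{i\beta x}$, the function $Y$ converges uniformly on $[-\ell,\ell]$ to a nonconstant analytic function. The Gram matrix of $1,Y,Y^2$ on $I$ thus has a positive definite limit, and so $q_i=O(\Lambda+1/\beta)$ for $i=0,1,2$.

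Evaluating $q$ at $\lambda=0$ gives $n=O\big((\Lambda+1/\beta)/\beta^2\big)$. Since $n\beta^3\to\infty$, there is a constant $c>0$ such that
\begin{equation}\label{large}
\Lambda\ge c\,n\beta^2,\qquad\beta\Lambda\to\infty,\qquad\sigma^2=\nu\Lambda^2/m\ge c\,n\beta .
\end{equation}
In particular the ratios $q_i/\Lambda$ are bounded. Along a further subsequence, $q(e^{i\beta x})/\Lambda$ converges uniformly on $[-\ell,\ell]$ to a continuous function $q_\infty$.

Taking the limit of Eq.~\eqref{rec} in the sense of distributions gives $F_{k+1}^\infty=-q_\infty F_k^\infty$. Hence $\|q_\infty^kF_0^\infty\|^2\le C(k+1)^2$ for every $k$. This forces
\begin{equation}\label{support}
|q_\infty|\le1\quad\text{on the open set }\{u\ne0\}.
\end{equation}

\subsection{4. Area comparison}

If every component of $\{u\ne0\}$ had length at most $2$, the Dirichlet--Poincar\'e inequality would give $\|u'\|^2\ge\pi^2/4$. So this set contains an interval $[x_*-\theta,x_*+\theta]$ with $\theta>1$. Decrease $\theta$ if necessary so that $\theta\beta_\infty<2\pi/3$.

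The three points $e^{i\beta x_*}$ and $e^{i\beta(x_*\pm\theta)}$ span a triangle of area $\frac{3\sqrt3}{4}g(\theta\beta)$. On the unit circle,
\[
q(\lambda)/\lambda=\alpha_2\lambda+\alpha_1-n\bar\lambda .
\]
The right side is a real-affine map of the plane with determinant $|\alpha_2|^2-n^2$. By Eq.~\eqref{support} it sends the three points into a disc of radius $(1+o(1))\Lambda$. A triangle in a disc of radius $\Lambda$ has area at most $\frac{3\sqrt3}{4}\Lambda^2$. Therefore
\[
\big|n^2-|\alpha_2|^2\big|\;g(\theta\beta)\le(1+o(1))\Lambda^2=(1+o(1))\,n\sigma^2g(\beta).
\]
On the other hand, Eqs.~\eqref{sigma}, \eqref{selected} and \eqref{large} give
\[
n^2-|\alpha_2|^2\ge|z|^2\sigma^2-(|z|^4-n^2)=(1-o(1))\,n\sigma^2 .
\]
Thus $g(\theta\beta)/g(\beta)\le1+o(1)$. But this ratio tends to $\theta^3>1$ if $\beta_\infty=0$, and to $g(\theta\beta_\infty)/g(\beta_\infty)>1$ otherwise. The contradiction proves the lower bound. \hfill$\square$

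\section{Appendix D: Crescent states}

This appendix concerns a single mode. Fix $\delta>0$. Let $\beta\in(0,2\pi/3]$ and $n$ vary so that $E=n\,g(\beta)\to\infty$, and let $r$ be an integer with $(1+\delta)E\le r=O(E)$. Note that $E\asymp n\beta^3$.

\begin{lemma}\label{crescent}
There is a Gaussian unitary $G$ such that, for all vectors $\phi$ in the domain of $N$,
\begin{equation}\label{frame}
\|(G^\dagger NG-n)\phi\|\le C\beta^{-1}\|(N+r)\phi\| .
\end{equation}
For each $v\in C_c^\infty(-1,1)$ there is a polynomial $Q_v$ of degree at most $r$, linear in $v$, such that $\phi_v=GQ_v(a^\dagger)\ket0$ satisfies
\[
\|\phi_v\|^2=\|v\|^2+o(1),\qquad
\beta\bra{\phi_v}N-n\ket{\phi_v}=\langle v,-iv'\rangle+o(1),\qquad
\beta^2\|(N-n)\phi_v\|^2=\|v'\|^2+o(1).
\]
The errors are uniform on sets of functions $v$ that are bounded in every $C^k$ norm.
\end{lemma}

\begin{proof}
\emph{Gaussian frame.} Write $a=X+iY$ with Hermitian $X$ and $Y$, and put
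\[
x_0=\tfrac13(1+2\cos\beta),\qquad h_1=\tfrac23(1-\cos\beta),\qquad h_2=\tfrac{2}{\sqrt3}\sin\beta,\qquad s^2=h_1/h_2 .
\]
Then $h_1h_2=g(\beta)$ and $s^2=\tan(\beta/2)/\sqrt3$, so $s\le1$ and $s^2\asymp\beta$. Define $G$ by
\[
b:=GaG^\dagger=(X-x_0\sqrt n)/s+isY .
\]
It follows that
\[
G^\dagger NG-n=n(x_0^2-1)+2x_0\sqrt n\,sX+s^2X^2+Y^2/s^2-\tfrac12 .
\]
Since $n(1-x_0^2)=O(r/\beta)$ and $\sqrt n\,s=O(\sqrt r/\beta)$, Eq.~\eqref{frame} holds.

For $|x|\le1$ let $B(x)=\sqrt n\,[(\cos\beta x-x_0)/s-is\sin\beta x]$. Then
\[
\frac{|B|^2}{E}=\frac{(\cos\beta x-x_0)^2}{h_1^2}+\frac{1-\cos^2\beta x}{h_2^2}.
\]
Because $h_1\le h_2$, the right side is convex in $\cos\beta x$. It equals $1$ at $x=0$ and at $x=\pm1$, so $|B|\le\sqrt E$ on $[-1,1]$. Every derivative of $B/\sqrt E$ is also uniformly bounded there.

\emph{Phase profiles.} Define
\[
\ket v=\sum_{k\ge0}v_k\ket k,\qquad v_k=\sqrt{\frac{\beta}{2\pi}}\int v(x)\,e^{-i(k-n)\beta x}dx .
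\]
Integration by parts gives $(N-n)\ket v=\beta^{-1}\ket{-iv'}$. Parseval's identity gives
\[
\sum_{k\in\mathbb Z}|v_k|^2=\|v\|^2,\qquad\sum_{k\in\mathbb Z}(k-n)^2|v_k|^2=\beta^{-2}\|v'\|^2 .
\]
The terms with $k<0$ therefore have total weight at most $\|v'\|^2/(n\beta)^2\to0$. So $v\mapsto\ket v$ is a contraction that preserves inner products up to $o(1)$.

Multiplying $v$ by $e^{\mp i\beta x}$ shifts the index $k$ by $\pm1$. Together with $|\sqrt k-\sqrt n|\le|k-n|/\sqrt n$, this gives
\[
a\ket v=\sqrt n\,\ket{e^{-i\beta x}v}+O\big(\tfrac1{\beta\sqrt n}\big),\qquad
a^\dagger\ket v=\sqrt n\,\ket{e^{i\beta x}v}+O\big(\tfrac1{\beta\sqrt n}\big)
\]
in norm. Consequently $b\ket v=\ket{Bv}+O(E^{-1/2})$.

\emph{Tail bound.} Let $\Pi_t$ project onto $b^\dagger b\ge t$, and take $t=(1+\delta/2)E$. From $b\Pi_t=\Pi_{t-1}b$ we obtain
\[
\|\Pi_t\ket v\|\le t^{-1/2}\|\Pi_{t-1}b\ket v\|\le(E/t)^{1/2}\,\big\|\Pi_{t-1}\ket{(B/\sqrt E)v}\big\|+o(1).
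\]
Iterating a fixed number $k$ of times gives $\limsup\|\Pi_t\ket v\|\le(1+\delta/2)^{-k/2}\|v\|$. Since $k$ is arbitrary, $\|\Pi_t\ket v\|\to0$.

\emph{Truncation.} Let $h$ be the function of $b^\dagger b$ that equals $1$ up to $t+2$, vanishes from $r$ onwards, and is linear in between. Its slope is $O(1/r)$. Put $\phi_v=h\ket v$. This vector has at most $r$ quanta in the mode $b$, so it has the required form. The tail bound gives $\phi_v=\ket v+o(1)$.

In the eigenbasis of $b^\dagger b$, the commutator $[N,h]$ has bandwidth two, and its nonzero entries have both indices in $[t,r+2]$. By Eq.~\eqref{frame} these entries are $O(r/\beta)\cdot O(1/r)$. Hence $\|[N,h]\ket v\|\le C\beta^{-1}\|\Pi_t\ket v\|=o(1/\beta)$. Applying the tail bound also to $v'$ gives
\[
\beta(N-n)\phi_v=h\ket{-iv'}+o(1)=\ket{-iv'}+o(1).
\]
The three claimed estimates follow.
\end{proof}

\section{Appendix E: Thermal filter and upper bound}

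\begin{lemma}\label{filter}
Fix $\delta>0$ and $\bar n$, and let $r\to\infty$ with $M=o(r)$. There is a real polynomial $R$ of degree at most $(1+\delta)\bar n(r+M)$ with the following property. For every $Q=Q(a_1^\dagger)$ of degree at most $r$ with $\|Q\ket0\|=1$,
\[
QR(N)\rho_0R(N)Q^\dagger\ \propto\ Q\ket0\bra0Q^\dagger+\tau ,
\]
where $\tau\ge0$ and $\Tr[\tau(N+r)^2]\to0$ uniformly in $Q$.
\end{lemma}

\begin{proof}
For $\bar n=0$ take $R=1$. Otherwise put $\kappa=\bar n/(\bar n+1)$, $p=r+M$ and $j=\lfloor(1+\delta)\bar np\rfloor$. Choose $c\in(\kappa,1)$ with $c/(1-c)=(1+\delta/2)\bar n$, and define
\[
w_k=\binom{k+p-1}{k}c^k,\qquad\pi_k=(1-c)^pw_k .
\]
The Meixner polynomials $\mathcal M_i$ with parameters $(p,c)$ have degree $i$ and satisfy \cite{koekoek}
\[
\mathcal M_i(0)=1,\qquad\sum_{k\ge0}w_k\mathcal M_i(k)\mathcal M_l(k)=\delta_{il}/\pi_i .
\]
Take the normalized kernel polynomial
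\begin{equation}
R=\frac1Z\sum_{i\le j}\pi_i\mathcal M_i,\qquad Z=\sum_{i\le j}\pi_i .
\end{equation}
Then $R(0)=1$ and $\sum_{k\ge1}w_kR(k)^2=1/Z-1$. The distribution $\pi$ is that of a sum of $p$ independent geometric variables of mean $(1+\delta/2)\bar n$. By the Chernoff bound, $1/Z-1$ is exponentially small in $p$.

Write $Q=\sum_{l\le r}Q_l\,a_1^{\dagger l}$. For a Fock state $\ket{\mathbf k}=\ket{k_1,\dots,k_M}$,
\[
\|Q\ket{\mathbf k}\|^2=\sum_l|Q_l|^2\,l!\binom{k_1+l}{l}\le\binom{k_1+r}{r}.
\]
The sum of the right side over all $\mathbf k$ with $k_1+\dots+k_M=k$ is $\binom{k+p-1}{k}$. Each such vector $Q\ket{\mathbf k}$ contains at most $k+r$ photons.

Let $\tau$ be the contribution of the terms $\mathbf k\ne0$ to $QR(N)\kappa^NR(N)Q^\dagger$. Then
\[
\Tr[\tau(N+r)^2]\le\sum_{k\ge1}(k+2r)^2(\kappa/c)^k\,w_kR(k)^2\le Cr^2(1/Z-1)\to0 .\qedhere
\]
\end{proof}

\emph{Upper bound in Theorem~\ref{thm:B}(i).} Fix small $\delta,\eta>0$. Let $r=\lfloor(1-\delta)m/\nu\rfloor$ and define $\beta_\delta$ by $g(\beta_\delta)=(1-2\delta)\xi$. Then $E=(1-2\delta)m/\nu$ satisfies $(1+\delta)E\le r$ for large $m$, so Lemma~\ref{crescent} applies with $\beta_\delta$ in place of $\beta$.

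Choose a real normalized $u\in C_c^\infty(-1,1)$ with $\|u'\|^2\le\pi^2/4+\eta$, by approximating $\cos(\pi x/2)$. Let $v=e^{i\theta x}u$ with $|\theta|\le\eta$. Take $P=Q_v(a_1^\dagger)R(N)$, and let $G$ act on the first mode. The degree of $P$ is at most
\[
r+2(1+\delta)\bar n(r+M)\le(1-\delta^2)m+o(m),
\]
which is below $m$ for large $m$.

Equation~\eqref{frame} remains valid for the total photon number of $M$ modes. By Lemma~\ref{filter}, the term $G\tau G^\dagger$ contributes $o(1)$ to the trace and $o(\beta_\delta^{-2})$ to $\langle(N-n)^2\rangle$. By the Cauchy--Schwarz inequality it contributes $o(\beta_\delta^{-1})$ to $\langle N-n\rangle$. Hence, uniformly in $\theta$,
\[
\beta_\delta\langle N-n\rangle=\theta+o(1),\qquad\beta_\delta^2\langle(N-n)^2\rangle=\|u'\|^2+\theta^2+o(1).
\]
The mean is continuous in $\theta$, so some $\theta\in[-\eta,\eta]$ makes it exactly $n$. Thus
\[
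V\le\big(\pi^2/4+\eta+\eta^2+o(1)\big)/\beta_\delta^2 .
\]
The function $\xi^{-1/3}g^{-1}(\xi)$ extends to a positive continuous function on $[0,1]$. Therefore $\beta_\delta/\beta\to1$ uniformly in $\xi$ as $\delta\to0$. Letting $\delta$ and $\eta$ tend to zero completes the proof.

\emph{Upper bound in Theorem~\ref{thm:B}(ii).} Take $G=1$ and $r=\lfloor n\rfloor+2$. For $t\in[n-1,n+1]$ choose $Q$ so that
\[
Q\ket0=\sqrt{1-\{t\}}\;\ket{\lfloor t\rfloor}+\sqrt{\{t\}}\;\ket{\lfloor t\rfloor+1}.
\]
This vector is continuous in $t$ and has mean $t$ and variance $\{t\}(1-\{t\})$. With the filter of Lemma~\ref{filter}, the degree of $P$ is at most $(1+\delta)\nu n+o(n)$. This is below $m$ when $\delta$ is small and $n$ is large.

By Lemma~\ref{filter}, the thermal term changes the mean and the variance by $o(1)$, uniformly in $t$. By continuity, some $t=n+o(1)$ gives mean exactly $n$. The variance is then $\{n\}(1-\{n\})+o(1)$. \hfill$\square$

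\end{document}
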